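\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\car}{\mathfrak c}
\newcommand{\tp}{{\mathsf t}}

\begin{document}

\title[Halmos's similarity problem on varieties]
{Halmos's similarity problem for complete Pick spaces and noncommutative varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

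\begin{abstract}
We determine the complete Pick spaces for which Halmos's similarity problem has an affirmative answer. Every bounded representation of the multiplier algebra is completely bounded if and only if the underlying set is a finite union of interpolating sequences. This settles the problem for all subsets of the unit ball, in finitely or infinitely many variables, and characterizes interpolating sequences in terms of similarity.

We also settle the problem for Popescu's homogeneous noncommutative varieties in polynomial domains, of any order $m\geq1$. The von Neumann inequality up to a constant implies joint similarity to an element of the variety if and only if the universal model is finite dimensional. In one variable, we obtain a polynomially bounded operator which is not similar to an element of any regular domain having the unit circle in its boundary.
\end{abstract}

\maketitle

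\section*{Introduction}

We write $B(\cH)$ for the bounded operators on a Hilbert space $\cH$. Two $n$-tuples $A$ and $T$ of operators are \emph{jointly similar} if $A_i=Y^{-1}T_iY$, $i=1,\ldots,n$, for one invertible operator $Y$. The theorems of Sz.-Nagy \cite{SzN} and Rota \cite{R} deduce similarity to a contraction from estimates on the powers of an operator. Halmos \cite{H} asked whether von Neumann's inequality up to a constant is always sufficient. Paulsen proved that its matrix version is, and Pisier \cite{Pi} proved that the scalar version is not.

By a \emph{representation} of a unital operator algebra we mean a unital homomorphism into some $B(\cH)$. In its general form \cite{Pa}, Paulsen's theorem says that for every completely bounded representation $\pi$ there is an invertible $Y$ such that $Y\pi(\cdot)Y^{-1}$ is completely contractive and $\|Y\|\|Y^{-1}\|\leq\|\pi\|_{cb}$. An algebra has the \emph{similarity property} if all its bounded representations are completely bounded. The generalized similarity problem \cite{Pi2} asks which algebras have this property. For the disc algebra this is Halmos's problem. For $C^*$-algebras it is Kadison's problem, an affirmative solution of which was recently announced in \cite{OA}.

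A theory of joint similarity for noncommutative varieties was developed by Popescu in \cite{Po}, and that paper is our starting point. Let $f=\sum_{|\alpha|\geq1}a_\alpha X_\alpha$ be a free holomorphic function in $X_1,\ldots,X_n$, the sum being taken over words $\alpha$. Assume that $f$ is positive regular, that is, $a_\alpha\geq0$, with strict inequality when $|\alpha|=1$. Put
$$\Phi_{f,T}(Y):=\sum_{|\alpha|\geq1} a_\alpha T_\alpha YT_\alpha^*.$$
The domain ${\bf D}_f^m$ consists of the tuples $T$ with $(id-\Phi_{f,T})^s(I)\geq0$ for $1\leq s\leq m$. The variety $\cV^m_{f,\cP}$ consists of those which are also annihilated by a given set $\cP$ of polynomials. It has a universal model $B=(B_1,\ldots,B_n)$ acting on a subspace $\cN_\cP$ of the full Fock space. Popescu obtained theorems of Sz.-Nagy and Rota type in this setting. For $m=1$ and homogeneous $\cP$, he showed that $A$ is jointly similar to an element of the variety exactly when $q(B)\mapsto q(A)$ is completely bounded. Halmos's problem now becomes the following question: \emph{on which varieties is boundedness enough?}

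We begin with commuting variables, where we allow arbitrary sets of points. A \emph{complete Pick space} will be a Hilbert function space $\cH$ on a set $\Omega$ with kernel
\begin{equation*}
k(x,y)=\frac{g(x)\overline{g(y)}}{1-\langle b(x),b(y)\rangle},
\end{equation*}
where $g$ has no zeros and $b$ is an injection of $\Omega$ into the open unit ball of $\ell^2$ (see \cite{AM}). The class contains the Hardy, Dirichlet and Drury--Arveson spaces, the symmetric model spaces of the domains ${\bf D}^1_f$, and the restrictions of all these spaces to arbitrary subsets. Set $\hat k_x:=k_x/\|k_x\|$ and define the Carleson constant
$$\car(\Omega):=\sup_{\|h\|\leq1}\ \sum_{x\in\Omega}|\langle h,\hat k_x\rangle|^2 .$$
A finite or infinite sequence in $\Omega$ is \emph{interpolating} if every bounded function on it extends to an element of the multiplier algebra $\Mult(\cH)$.

\begin{thmA}
For a complete Pick space $\cH$ on $\Omega$, the following are equivalent.
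\begin{enumerate}
\item[(i)] $\Mult(\cH)$ has the similarity property.
\item[(ii)] $\car(\Omega)<\infty$.
\item[(iii)] $\Omega$ is a finite union of interpolating sequences.
\item[(iv)] $\Mult(\cH)$ is isomorphic, as a Banach algebra, to an $\ell^\infty$-sum of unital Banach algebras of uniformly bounded finite dimension.
\end{enumerate}
If these conditions fail, then for every $\epsilon>0$ some direct sum of finite dimensional representations has norm at most $1+\epsilon$ and is not completely bounded.
\end{thmA}

The equivalence of (ii) and (iii) is due to Aleman, Hartz, McCarthy and Richter \cite{AHMR}. For subsets of the disc with the Szeg\H o kernel, the positive similarity result under (iii) is known (see \cite{Cl}, \cite{G2}), and Gamal' \cite{G1} constructed a Blaschke sequence for which similarity fails. Clou\^atre and Timko \cite{CT} studied the similarity of row contractions annihilated by vanishing ideals of interpolating sequences. The main assertion of Theorem A is that (i) implies (ii). No analytic structure is available for transplanting Pisier's operator, so a counterexample has to be extracted from nothing more than a Gram matrix of large norm.

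Our second result concerns noncommuting variables. We denote by $\mathcal A_n(\cV^m_{p,\cP})$ the norm closed unital algebra generated by $B$.

\begin{thmB}
Let $p$ be a positive regular polynomial, let $m\geq1$, and let $\cP$ be a set of homogeneous polynomials with $\cN_\cP\neq\{0\}$. Call $A$ polynomially bounded if $\|q(A)\|\leq C\|q(B)\|$ for some $C$ and all polynomials $q$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every polynomially bounded tuple is jointly similar to an element of $\cV^m_{p,\cP}$.
\item[(ii)] $\mathcal A_n(\cV^m_{p,\cP})$ has the similarity property.
\item[(iii)] Every polynomially bounded tuple $A$ with $\sup_\nu\|\Phi^\nu_{p,A}(I)\|<\infty$ is jointly similar to an element of ${\bf D}_p^1$.
\item[(iv)] $\dim\cN_\cP<\infty$.
\end{enumerate}
\end{thmB}

In Section 1 we construct a change of norm which almost preserves the norms of all triangular matrices up to a prescribed size, but which is far from being monotone. It is a finite version of Pisier's construction (see also \cite{DP}). The derivation with lacunary gaps comes from \cite{Pi}, and so does the use of random unitary coefficients, which is credited there to Junge. By taking the random matrices much larger than the space to which the construction is applied, we make the number of blocks independent of their dimensions. This rests on the strong convergence discovered by Haagerup and Thorbj\o rnsen \cite{HT}.

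Section 2 contains the proof of Theorem A. The key step is Lemma \ref{flag}. From a large Carleson constant it produces a long chain of invariant subspaces, such that the generators of each place a fixed amount of mass in the next layer. We combine this with transposition, which exchanges rows and columns of multipliers. The relation between their norms was studied by Trent \cite{Tr} and Hartz \cite{Ha}.

In Section 3 we show that each solution of $\Phi_{f,V}(I)=I$ gives rise to a counterexample, and we deduce Theorem B and a strengthening of Pisier's theorem in one variable.

We do not treat commutative ideals which are not determined by their zeros, unless they are homogeneous, nor nonhomogeneous noncommutative varieties. Popescu's question about \emph{complete} boundedness for $m\geq2$ is a different one and is not considered here.

\section{A change of norm for triangular matrices}

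In this section we prove the finite dimensional result on which both counterexamples are based.

\begin{lemma}\label{random}
Given $L,d\in\NN$, there are $N\in\NN$ and unitaries $U_1,\ldots,U_L\in M_N$ such that
\begin{equation}\label{RC}
\Big\|\sum_{l} b_l\otimes U_l\Big\|\leq 3\max\Big\{\Big\|\sum_l b_l^*b_l\Big\|^{1/2},\Big\|\sum_l b_lb_l^*\Big\|^{1/2}\Big\},\qquad b_1,\ldots,b_L\in M_d .
\end{equation}
The complex conjugates $\overline U_l$ satisfy the same inequality.
\end{lemma}

\begin{proof}
For the generators of the reduced $C^*$-algebra of the free group $\mathbb F_L$, the inequality holds with constant $2$ \cite[Proposition 1.1]{HP}. By the theorem of Collins and Male \cite{CM}, independent Haar unitaries $U_l^{(N)}\in M_N$ almost surely have the following property: the norm of each $*$-polynomial in them converges to the norm of the same polynomial in these generators. Fix such a sequence. It defines a $*$-homomorphism of $C_r^*(\mathbb F_L)$ into $\prod M_N/\bigoplus M_N$, which is completely contractive. Hence $\limsup_N\|\sum b_l\otimes U_l^{(N)}\|\leq2$ at each point of the compact set where the maximum in \eqref{RC} equals $1$. These functions of $(b_l)$ are equicontinuous, so \eqref{RC} holds for large $N$. The last assertion follows by conjugation.
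\end{proof}

Let $\cG=\cG_1\oplus\cdots\oplus\cG_J$ be a Hilbert space and let $Q_t$ be the projection onto $\cG_t$. We write $Q_{<j}$, $Q_{\geq j}$, $Q_{[i,j)}$ for the corresponding sums of the $Q_t$. An operator $a\in B(\cG)$ is \emph{triangular} if $Q_taQ_s=0$ for $t<s$.

\begin{theorem}\label{twist}
Let $0<\epsilon\leq1$, $L,d\in\NN$, and $J:=2^{L+1}$. There are invertible operators $S_1,\ldots,S_J$ on a finite dimensional Hilbert space $\cE$ with the following properties.
\begin{enumerate}
\item[(i)] If $\cG=\cG_1\oplus\cdots\oplus\cG_J$ has dimension at most $d$ and $S:=\sum_tQ_t\otimes S_t$, then
$$\|S(a\otimes I)S^{-1}\|\leq(1+\epsilon)\|a\|$$
for every triangular $a\in B(\cG)$.
\item[(ii)] $\|S_tS_s^{-1}\|\leq1+\epsilon$ for $s\leq t$.
\item[(iii)] If $E_1\geq\cdots\geq E_J$ and $c_1S_t^*S_t\leq E_t\leq c_2S_t^*S_t$ for all $t$, where $c_1>0$, then $c_2/c_1\geq\epsilon^2L/42^2$.
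\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $d\geq J$, so that (ii) follows from (i) applied to matrix units. Choose $U_1,\ldots,U_L\in M_N$ by Lemma \ref{random} for matrices of size $2Jd$. Put $c:=\epsilon/7$ and $\eta:=(J^3L)^{-1}$. Let $e_{ji}$ be the matrix units of $M_{2J}$. For $1\leq t\leq J$ define, on $\CC^{2J}\otimes\CC^N$,
$$\Delta_t:=\Big(\eta\sum_{j\leq t}e_{jj}+\sum_{j>t}e_{jj}\Big)\otimes I,\qquad
Y_t:=\sum_{i+2^{l-1}\leq t}e_{i+2^l,i}\otimes U_l .$$
Here and below $1\leq i\leq J$ and $1\leq l\leq L$. Let $\cE$ be the sum of two copies of $\CC^{2J}\otimes\CC^N$ and set
$$S_t:=\begin{pmatrix}\Delta_t&0\\0&\eta^{-1}\Delta_t\end{pmatrix}\begin{pmatrix}I&cY_t\\0&I\end{pmatrix}.$$
For $s\leq t$ we have
$$S_tS_s^{-1}=\begin{pmatrix}\Delta_t\Delta_s^{-1}&cZ_{ts}\\0&\Delta_t\Delta_s^{-1}\end{pmatrix},\qquad Z_{ts}:=\Delta_t(Y_t-Y_s)\,\eta\Delta_s^{-1}.$$
The nonzero entries of $Z_{ts}$ occur only in the positions $(i+2^l,i)$. Such an entry equals $U_l$ if
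\begin{equation}\label{window}
i\leq s<i+2^{l-1}\leq t<i+2^l,
\end{equation}
and has norm at most $\eta$ otherwise.

To prove (i), regard
$$S(a\otimes I)S^{-1}=\sum_{s\leq t}Q_taQ_s\otimes S_tS_s^{-1}$$
as a $2\times2$ operator matrix. Its diagonal entries are direct sums of copies of the operators
$$\eta a+(1-\eta)(Q_{<j}aQ_{<j}+Q_{\geq j}aQ_{\geq j}),$$
so they have norm at most $\|a\|$. Put
$$Q^-_{i,l}:=Q_{[i,i+2^{l-1})},\qquad Q^+_{i,l}:=Q_{[i+2^{l-1},i+2^l)},\qquad a_{i,l}:=Q^+_{i,l}\,a\,Q^-_{i,l},$$
and $b_l:=\sum_ia_{i,l}\otimes e_{i+2^l,i}$. By \eqref{window}, the upper right corner differs from $c\sum_lb_l\otimes U_l$ by at most $c\eta J^3L\|a\|=c\|a\|$ in norm. Since $a$ is triangular,
\begin{equation}\label{two}
a_{i,l}=Q^+_{i,l}\,a\,Q_{\geq i}-Q^+_{i,l}\,a\,Q^+_{i,l}
=Q_{<i+2^l}\,a\,Q^-_{i,l}-Q^-_{i,l}\,a\,Q^-_{i,l}.
\end{equation}
For fixed $i$ the projections $Q^+_{i,l}$ are mutually orthogonal, so the first formula in \eqref{two} gives
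$$\Big\|\sum_lb_l^*b_l\Big\|=\max_i\Big\|\sum_la_{i,l}^*a_{i,l}\Big\|\leq4\|a\|^2 .$$
For fixed $j=i+2^l$ the projections $Q^-_{i,l}=Q_{[j-2^l,j-2^{l-1})}$ are mutually orthogonal, so the second formula gives
$$\Big\|\sum_lb_lb_l^*\Big\|=\max_j\Big\|\sum_{i+2^l=j}a_{i,l}a_{i,l}^*\Big\|\leq4\|a\|^2 .$$
By \eqref{RC}, the corner has norm at most $7c\|a\|=\epsilon\|a\|$. This proves (i).

For (iii) we use the larger space $\cG:=\CC^N\otimes\CC^J$, with $\cG_t:=\CC^N\otimes e_t$. Let $R$ be the truncated shift on $\CC^J$, $Re_s=e_{s+1}$, and let
$$a:=\sum_l\overline U_l\otimes R^{2^l-1}.$$
This operator is triangular, and $\|a\|\leq3\sqrt L$ by Lemma \ref{random}. With $E_{J+1}:=0$, put
$$E:=\sum_tQ_t\otimes E_t=\sum_tQ_{\leq t}\otimes(E_t-E_{t+1}).$$
Triangularity gives $a^*Q_{\leq t}a\leq\|a\|^2Q_{\leq t}$, whence $(a\otimes I)^*E(a\otimes I)\leq\|a\|^2E$. Since $c_1S^*S\leq E\leq c_2S^*S$, it follows that
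\begin{equation}\label{upper}
\|S(a\otimes I)S^{-1}\|^2\leq 9L\,c_2/c_1 .
\end{equation}
Now compress the upper right corner, using the isometry $e_s\mapsto e_s\otimes e_s$ of $\CC^J$ into $\CC^J\otimes\CC^{2J}$ on the right and the isometry $e_t\mapsto e_t\otimes e_{t+1}$ on the left. Condition \eqref{window} holds for $i=s$ and $t=s+2^l-1$, so the compression is
$$c\sum_l\overline U_l\otimes R^{2^l-1}\otimes U_l .$$
The operators $\overline U_l\otimes U_l$ all fix $\sum_\mu e_\mu\otimes e_\mu$. Moreover, $\langle R^{2^l-1}\zeta,\zeta\rangle\geq1/2$ for the unit vector $\zeta:=J^{-1/2}\sum_s e_s$. Hence the compression has norm at least $cL/2$. Together with \eqref{upper}, this gives $c_2/c_1\geq c^2L/36$.
\end{proof}

\section{The similarity property for complete Pick spaces}

In this section we prove Theorem A. Let $\cH$ be a complete Pick space on $\Omega$. Kernel functions at distinct points are linearly independent, and
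$$\varrho(x,y):=(1-|\langle\hat k_x,\hat k_y\rangle|^2)^{1/2}$$
is a metric \cite[Lemma 9.9]{AM}. A set is \emph{separated} if the distances between its points are bounded below. The constant $\car(\Omega)$ is the supremum of the norms of the Gram matrices $[\langle\hat k_x,\hat k_y\rangle]_{x,y\in F}$ over the finite sets $F\subseteq\Omega$. We use three known results.

\begin{enumerate}
\item[(P1)] (Complete Pick property \cite{AM}.) A matrix-valued multiplier of $\cH|_F$, $F\subseteq\Omega$, extends to a multiplier of $\cH$ with the same norm.
\item[(P2)] (Leech's theorem \cite[Theorem 8.57]{AM}.) If $\Theta$ and $\Psi$ are rows of multipliers and $M_\Psi M_\Psi^*\leq M_\Theta M_\Theta^*$, then $\Psi=\Theta\Gamma$ for a contractive matrix-valued multiplier $\Gamma$.
\item[(P3)] (\cite{AHMR}.) A sequence $\Lambda\subseteq\Omega$ is interpolating if and only if it is separated and $\car(\Lambda)<\infty$.
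\end{enumerate}

Until the end of the proof of Theorem \ref{finite}, the set $\Omega$ is finite. For $F\subseteq\Omega$, let $P_F$ be the projection onto the functions in $\cH$ which vanish on $F$. There is a finite row $\Theta_F$ of multipliers with
\begin{equation}\label{inner}
M_{\Theta_F}M_{\Theta_F}^*=P_F
\end{equation}
(see \cite{MT}). Indeed, the coordinates of $b$ form a contractive row which leaves the range of $P_F$ invariant. Thus $\sum M_{b_i}P_FM_{b_i}^*\leq P_F$, which means that $\langle P_Fk_y,k_x\rangle/k(x,y)$ is a positive semidefinite matrix. It suffices to factor this matrix as $\Theta_F(x)\Theta_F(y)^*$.

\begin{lemma}\label{flag}
Let $J\in\NN$ and assume that $\car(\Omega)\geq48J$. Then there are a unit vector $h\in\cH$ and sets $\emptyset=F_1\subset\cdots\subset F_{J+1}\subseteq\Omega$ such that, with $P_j:=P_{F_j}$ and $(\theta_{j,i})_i:=\Theta_{F_j}$,
\begin{equation}\label{mass}
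\sum_i\|(P_j-P_{j+1})(\theta_{j,i}h)\|^2\geq\frac1{32},\qquad j=1,\ldots,J.
\end{equation}
\end{lemma}

\begin{proof}
Put $M:=\car(\Omega)$ and choose a unit vector $h$ at which the supremum is attained. Set $c_x:=\langle h,\hat k_x\rangle$ and $w(F):=\sum_{x\in F}|c_x|^2$. Then $|c_x|\leq1$ and $w(\Omega)=M$. We construct the sets inductively so that $w(F_j)\leq24(j-1)$.

Suppose that $F_j$ has been chosen, where $j\leq J$. Write $F':=\Omega\setminus F_j$, $s:=w(F')\in[M/2,M]$, and $\Theta=(\theta_i)_i:=\Theta_{F_j}$. For $x\in F'$ we have $P_jk_x\neq0$, and so $\Theta(x)\neq0$. Define vectors in a direct sum of copies of $\cH$ by
$$z:=(\theta_ih)_i,\qquad y_x:=\Big(\frac{\theta_i(x)}{\|\Theta(x)\|^2}\,P_j\hat k_x\Big)_i,\quad x\in F'.$$
Let $u_x:=\Theta(x)/\|\Theta(x)\|$. Each $\theta_ih$ lies in the range of $P_j$, and \eqref{inner} gives $\langle P_j\hat k_x,\hat k_{x'}\rangle=\Theta(x')\Theta(x)^*\langle\hat k_x,\hat k_{x'}\rangle$. Therefore
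$$\langle z,y_x\rangle=c_x,\qquad \langle y_x,y_{x'}\rangle=|\langle u_x,u_{x'}\rangle|^2\,\langle\hat k_x,\hat k_{x'}\rangle .$$
The matrix $[|\langle u_x,u_{x'}\rangle|^2]$ is positive semidefinite with unit diagonal. By the Schur product theorem, the $y_x$ are unit vectors whose Gram matrix has norm at most $M$.

For $G\subseteq F'$ put $y_G:=\sum_{x\in G}c_xy_x$. Then $\langle z,y_G\rangle=w(G)$, and the components of $y_G$ lie in the range of $P_j-P_{F_j\cup G}$. Hence, whenever $w(G)>0$,
\begin{equation}\label{test}
\sum_i\|(P_j-P_{F_j\cup G})(\theta_ih)\|^2\geq w(G)^2/\|y_G\|^2 .
\end{equation}
Choose $G$ at random, including each point of $F'$ independently with probability $\delta:=16/M$. Then $w(G)$ has mean $\delta s\in[8,16]$ and variance at most $\delta s$. By Chebyshev's inequality, $|w(G)-\delta s|\leq\delta s/2$ with probability at least $1/2$. Furthermore,
$$\mathbb E\|y_G\|^2=\delta^2\|y_{F'}\|^2+(\delta-\delta^2)s\leq\delta^2Ms+\delta s=17\delta s,$$
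so $\|y_G\|^2\leq64\delta s$ with probability greater than $1/2$. Take a set $G$ with both properties. Then $w(G)\leq24$, and the right side of \eqref{test} is at least $\delta s/256\geq1/32$. Setting $F_{j+1}:=F_j\cup G$ completes the induction.
\end{proof}

Since $\Mult(\cH)$ is commutative, the transpose $\pi^\tp(\varphi):=\pi(\varphi)^\tp$ of a matrix representation $\pi$ is again a representation, and $\|\pi^\tp\|=\|\pi\|$.

\begin{lemma}\label{transpose}
Let $\pi$ be a finite dimensional representation of $\Mult(\cH)$ with $\|\pi^\tp\|_{cb}\leq K$. Then there is an operator $D$ with $I\leq D\leq K^2I$ such that
$$\sum_i\pi(\psi_i)^*D\,\pi(\psi_i)\leq\sum_i\pi(\theta_i)^*D\,\pi(\theta_i)$$
for all finite rows $\Psi=(\psi_i)$ and $\Theta=(\theta_i)$ satisfying $M_\Psi M_\Psi^*\leq M_\Theta M_\Theta^*$.
\end{lemma}

\begin{proof}
Apply Paulsen's theorem to $\pi^\tp$ and transpose. We obtain an operator $Z$ with $\|Z^{-1}\|\leq1$ and $\|Z\|\leq K$ such that $\sigma:=Z\pi(\cdot)Z^{-1}$ has a completely contractive transpose. By (P2), $\psi_i=\sum_j\theta_j\gamma_{ji}$ for a contractive multiplier $[\gamma_{ji}]$. The operator matrix with $(i,j)$ entry $\sigma(\gamma_{ji})$ is the transpose of $[\sigma^\tp(\gamma_{ji})]_{j,i}$, so it is a contraction. By commutativity, it carries the column $(\sigma(\theta_j))_j$ to the column $(\sigma(\psi_i))_i$. Hence
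$$\sum_i\sigma(\psi_i)^*\sigma(\psi_i)\leq\sum_j\sigma(\theta_j)^*\sigma(\theta_j),$$
and we can take $D:=Z^*Z$.
\end{proof}

The following estimate does not depend on the kernel or on the number of variables.

\begin{theorem}\label{finite}
Let $\Omega$ be finite, $0<\epsilon\leq1$, $L\in\NN$, and $\car(\Omega)\geq96\cdot2^L$. Then $\Mult(\cH)$ has a finite dimensional representation $u$ with
$$\|u\|\leq1+\epsilon\quad\text{and}\quad\|u\|_{cb}\geq\tfrac1{22}(\epsilon^2L)^{1/4}.$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{flag} with $J:=2^{L+1}$. Put $Q_j:=P_j-P_{j+1}$ for $j<J$, and $Q_J:=P_J$. Every multiplication operator is triangular for this decomposition of $\cH$. Take $S_t$ and $S$ from Theorem \ref{twist} with $d:=\dim\cH$, and consider the representations
$$\pi_0(\varphi):=M_\varphi,\qquad\pi(\varphi):=S(M_\varphi\otimes I)S^{-1}.$$
Their transposes have norm at most $1+\epsilon$. It is enough to bound $K:=\max\{\|\pi_0^\tp\|_{cb},\|\pi^\tp\|_{cb}\}$ from below.

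Let $w_{jt}:=\sum_i\|Q_t(\theta_{j,i}h)\|^2$. Then $w_{jt}=0$ for $t<j$, and $w_{jj}\geq1/32$ by \eqref{mass}. Lemma \ref{transpose}, applied to $\pi_0$ and the inequality $P_j\leq I$, gives
$$\sum_tw_{jt}=\sum_i\|\theta_{j,i}h\|^2\leq K^2 .$$
For $v\in\cE$ we have
$$\sum_i\|S(\theta_{j,i}h\otimes v)\|^2=\sum_{t\geq j}w_{jt}\|S_tv\|^2 .$$
By Theorem \ref{twist}(ii), this number lies between $\frac1{32}\|S_jv\|^2$ and $4K^2\|S_jv\|^2$.

Now let $D$ be given by Lemma \ref{transpose} for $\pi$, and define $E_j\in B(\cE)$ by
$$\langle E_jv,v\rangle:=\sum_i\|D^{1/2}\pi(\theta_{j,i})S(h\otimes v)\|^2=\sum_i\|D^{1/2}S(\theta_{j,i}h\otimes v)\|^2 .$$
Since $P_{j+1}\leq P_j$, the first expression shows that $E_{j+1}\leq E_j$. The second shows that
$$\tfrac1{32}S_j^*S_j\leq E_j\leq4K^4S_j^*S_j .$$
Theorem \ref{twist}(iii) yields $128K^4\geq\epsilon^2L/42^2$. The result follows because $128\cdot42^2<22^4$.
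\end{proof}

\begin{proof}[Proof of Theorem A]
We start with (i)$\Rightarrow$(ii) and the last assertion. Let $\car(\Omega)=\infty$ and $0<\epsilon\leq1$. For each $L$ choose a finite set $\Omega_L\subseteq\Omega$ with $\car(\Omega_L)\geq96\cdot2^L$, and let $u_L$ be the representation of $\Mult(\cH|_{\Omega_L})$ given by Theorem \ref{finite}. Then
\begin{equation}\label{sum}
u(\varphi):=\bigoplus_Lu_L(\varphi|_{\Omega_L})
\end{equation}
has norm at most $1+\epsilon$. By (P1), $\|u\|_{cb}\geq\sup_L\|u_L\|_{cb}=\infty$.

The implication (iii)$\Rightarrow$(ii) follows from (P3). Assume (ii); we prove (iii) and (iv). As $\cH$ is separable, $\Omega$ is countable. Fix an integer $r\geq\frac43\car(\Omega)$. Testing (ii) on $\hat k_x$ shows that a closed ball of radius $1/2$ contains at most $r$ points. Join two points if their distance is less than $1/(2r)$, and call the connected components \emph{clusters}. A connected set of $r+1$ points would lie in such a ball, so each cluster has at most $r$ points. By (P3), any set meeting each cluster at most once is interpolating. Number the points of each cluster and let $\Lambda_i$ be the set of $i$th points. Then $\Omega=\Lambda_1\cup\cdots\cup\Lambda_r$, which proves (iii).

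Let $\cS$ be a union of clusters. The set $(\Lambda_i\cap\cS)\cup(\Lambda_j\setminus\cS)$ meets each cluster at most once. Hence some multiplier $\varphi_{ij}$ equals $1$ on $\Lambda_i\cap\cS$ and $0$ on $\Lambda_j\setminus\cS$. It follows that
$$\chi_\cS=1-\prod_{i=1}^r\Big(1-\prod_{j=1}^r\varphi_{ij}\Big)$$
is a multiplier. Its norm is the supremum of the norms of its restrictions to finite sets. It is therefore a finite lower semicontinuous function on the compact space of all sets of clusters. By Baire's theorem it is bounded on a nonempty open set, and hence everywhere, since any $\cS$ can be moved into that open set by changes within a fixed finite family of clusters.

Consequently, the functions which take a constant value $\pm1$ on each cluster have multiplier norm at most some $\gamma$. For a cluster $C$, put $\cH_C:=\operatorname{span}\{k_x:x\in C\}$. Averaging over signs gives
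$$\gamma^{-2}\sum_C\|f_C\|^2\leq\Big\|\sum_Cf_C\Big\|^2\leq\gamma^2\sum_C\|f_C\|^2$$
for finite sums with $f_C\in\cH_C$. For any function $\varphi$ on $\Omega$, the map $k_x\mapsto\overline{\varphi(x)}k_x$ preserves each $\cH_C$. Therefore
$$\sup_C\|\varphi|_C\|_{\Mult(\cH|_C)}\leq\|\varphi\|_{\Mult(\cH)}\leq\gamma^2\sup_C\|\varphi|_C\|_{\Mult(\cH|_C)},$$
with infinite values allowed. This is (iv).

Finally, assume (iv), with summands of dimension at most $r$. The units of the summands give a bounded unital homomorphism $\iota:\ell^\infty\to\Mult(\cH)$. Choosing an Auerbach basis in each summand, we obtain multipliers $e_1,\ldots,e_r$ and bounded linear maps $\lambda_i:\Mult(\cH)\to\ell^\infty$ such that $\varphi=\sum_i\iota(\lambda_i(\varphi))e_i$ for all $\varphi$. Let $u$ be a bounded representation. Bounded maps into a commutative $C^*$-algebra are completely bounded, and so are bounded representations of such an algebra (see \cite{Pa-book}). Thus the maps $\lambda_i$ and $u\circ\iota$ are completely bounded, and hence so is
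$$u(\varphi)=\sum_{i=1}^r(u\circ\iota)(\lambda_i(\varphi))\,u(e_i).$$
This proves (i).
\end{proof}

Combining Theorem A with (P3), we obtain a description of interpolating sequences.

\begin{corollary}
A separated sequence $\Lambda$ for a complete Pick space $\cH$ is interpolating if and only if $\Mult(\cH|_\Lambda)$ has the similarity property.
\end{corollary}

In terms of joint similarity, Theorem A reads as follows.

\begin{corollary}
Let $\Omega$ be a subset of the open unit ball of $\CC^n$ and let $\cH$ be the restriction of the Drury--Arveson space to $\Omega$. The tuple $(u(z_1),\ldots,u(z_n))$ is jointly similar to a row contraction for every bounded representation $u$ of $\Mult(\cH)$ if and only if $\Omega$ is a finite union of interpolating sequences.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem A and Paulsen's theorem. For necessity, suppose that $\car(\Omega)=\infty$ and that the tuple given by \eqref{sum} is jointly similar to a row contraction. Compressing to the summands, we find a constant $\kappa$ such that, for each $L$, the tuple $A_i:=u_L(z_i)$ admits an operator $D$ with $I\leq D\leq\kappa I$ and $R:=D-\sum A_iDA_i^*\geq0$.

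Put $\Pi_x:=u_L(\chi_{\{x\}})$ for $x\in\Omega_L$. Then $\Pi_xD\Pi_y^*=k(x,y)\Pi_xR\Pi_y^*$. For a contractive square matrix $\Gamma$ of multipliers, the Schur product theorem gives
$$I\otimes D-u_L(\Gamma)(I\otimes D)u_L(\Gamma)^*=\sum_{x,y}k(x,y)\big(I-\Gamma(x)\Gamma(y)^*\big)\otimes\Pi_xR\Pi_y^*\geq0 .$$
Hence $\|u_L\|_{cb}^2\leq\kappa$ for all $L$, a contradiction.
\end{proof}

\section{Joint similarity on homogeneous noncommutative varieties}

In this section we prove Theorem B. If $A$ is jointly similar to an element of ${\bf D}^m_f$ for some $m\geq1$, then $\Phi_{f,A}(D)\leq D$ for some invertible positive operator $D$. The next theorem rules this out. It applies to every $f$.

\begin{theorem}\label{boundary}
Let $f$ be a positive regular free holomorphic function, and let $V$ be an $n$-tuple on a nonzero Hilbert space $\cK$ with $\Phi_{f,V}(I)=I$. Given $0<\epsilon\leq1$ and $r\in\NN$, there is a direct sum $A$ of jointly nilpotent tuples of matrices such that:
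\begin{enumerate}
\item[(i)] $\|q(A)\|\leq(1+\epsilon)\sup_{|z|=1}\|q(zV)\|$ for every $r\times r$ matrix $q$ of noncommutative polynomials;
\item[(ii)] $\Phi_{f,A}^\nu(I)\leq(1+\epsilon)^2I$ for all $\nu\in\NN$;
\item[(iii)] no invertible positive operator $D$ satisfies $\Phi_{f,A}(D)\leq D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a unit vector $\xi\in\cK$ and write $f^\nu=\sum_{|\alpha|\geq\nu}a_\alpha^{(\nu)}X_\alpha$ for $\nu\geq0$. Since $\Phi_{f,V}^\nu(I)=I$,
\begin{equation}\label{prob}
\sum_{|\alpha|\geq\nu}a_\alpha^{(\nu)}\|V_\alpha^*\xi\|^2=1 .
\end{equation}
Let $L\in\NN$ and $J:=2^{L+1}$. Choose integers $0=\nu_1<\cdots<\nu_{J+1}$ so that
\begin{equation}\label{half}
\sum_{\nu_j\leq|\alpha|<\nu_{j+1}}a_\alpha^{(\nu_j)}\|V_\alpha^*\xi\|^2\geq\frac12,\qquad j=1,\ldots,J.
\end{equation}
Let $U$ be the bilateral shift, and define subspaces of $\cK\otimes\ell^2(\mathbb Z)$ by
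$$\cK_s:=\operatorname{span}\{V_\alpha^*\xi\otimes e_s:|\alpha|=s\},\qquad\cG_j:=\bigoplus_{\nu_j\leq s<\nu_{j+1}}\cK_s,\qquad\cG:=\bigoplus_{j=1}^J\cG_j .$$
The operators $V_i^*\otimes U$ map $\cK_s$ into $\cK_{s+1}$, so the finite dimensional space $\cG$ is semi-invariant for them. Let $T_i^*$ be their compressions to $\cG$. These operators are triangular and jointly nilpotent. Moreover, $\Phi^\nu_{f,T}(I)\leq I$, and $\|q(T)\|\leq\sup_{|z|=1}\|q(zV)\|$ for all matrices $q$ of polynomials.

Apply Theorem \ref{twist} with $d:=r\dim\cG$ and define a tuple $A=A^{(L)}$ by
$$A_i^*:=S(T_i^*\otimes I)S^{-1},\qquad i=1,\ldots,n .$$
Part (i) of that theorem, applied to $q(T)^*$, gives (i). On $\cK_s\otimes\cE$ the operator $A_\alpha^*$ is zero or has the form $T_\alpha^*\otimes S_tS_{t'}^{-1}$ with $t\geq t'$, and different values of $s$ give orthogonal ranges. Hence $\|A_\alpha^*y\|\leq(1+\epsilon)\|(T_\alpha^*\otimes I)y\|$ for all $y$, which gives (ii).

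Suppose that $I\leq D\leq\kappa I$ and $\Phi_{f,A}(D)\leq D$. Identify $\xi$ with $\xi\otimes e_0$, and define $E_j\in B(\cE)$ by
\begin{align*}
\langle E_jv,v\rangle&:=\big\langle\Phi_{f,A}^{\nu_j}(D)S(\xi\otimes v),S(\xi\otimes v)\big\rangle\\
&=\sum_{|\alpha|\geq\nu_j}a_\alpha^{(\nu_j)}\|D^{1/2}S(T_\alpha^*\xi\otimes v)\|^2 .
\end{align*}
This sequence is decreasing. Each vector $T_\alpha^*\xi$ in the sum lies in some $\cG_t$ with $t\geq j$ and has norm at most $\|V_\alpha^*\xi\|$. If $|\alpha|<\nu_{j+1}$, it lies in $\cG_j$ and its norm equals $\|V_\alpha^*\xi\|$. By \eqref{prob}, \eqref{half} and Theorem \ref{twist}(ii),
$$\tfrac12S_j^*S_j\leq E_j\leq4\kappa S_j^*S_j .$$
Theorem \ref{twist}(iii) now gives $8\kappa\geq\epsilon^2L/42^2$.

The tuple $\bigoplus_LA^{(L)}$ satisfies (i) and (ii). An operator $D$ as in (iii) would compress to solutions for all the summands with the same $\kappa$, which is impossible.
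\end{proof}

We recall the universal model from \cite{Po}. Write $(1-p)^{-m}=\sum_\alpha b_\alpha^{(m)}X_\alpha$. On the full Fock space, with orthonormal basis $(e_\alpha)$ indexed by the words in $g_1,\ldots,g_n$, put
$$W_ie_\alpha:=\big(b_\alpha^{(m)}/b^{(m)}_{g_i\alpha}\big)^{1/2}e_{g_i\alpha}.$$
The space $\cN_\cP$ is the orthogonal complement of the vectors $W_\alpha q(W)W_\beta1$, $q\in\cP$. It is invariant under each $W_i^*$, and $B_i^*:=W_i^*|_{\cN_\cP}$. The tuple $B$ belongs to $\cV^m_{p,\cP}$.

\begin{proof}[Proof of Theorem B]
Since $\cP$ is homogeneous, $\cN_\cP$ is graded by word length. In particular, $zB$ is unitarily equivalent to $B$ for $|z|=1$.

Assume (iv). Then the algebra is finite dimensional, which gives (ii). Also, $B$ is jointly nilpotent. Hence any polynomially bounded $A$ is jointly nilpotent and is annihilated by $\cP$. As in Popescu's version of Rota's theorem, the finite sum
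$$D:=\sum_{\nu\geq0}\binom{\nu+m-1}{m-1}\Phi_{p,A}^\nu(I)=(id-\Phi_{p,A})^{-m}(I)$$
satisfies $(id-\Phi_{p,A})^s(D)\geq I$ for $0\leq s\leq m$. Thus $(D^{-1/2}A_iD^{1/2})_i$ belongs to $\cV^m_{p,\cP}$, and (i) holds.

Clearly (i) implies (iii). So does (ii), by Paulsen's theorem, because the row $(\sqrt{a_\alpha}B_\alpha)_\alpha$ is a contraction.

It remains to show that (iii) fails if $\dim\cN_\cP=\infty$. We have $W_\beta W_\beta^*e_\alpha=(b^{(m)}_\gamma/b^{(m)}_\alpha)e_\alpha$ if $\alpha=\beta\gamma$, and $W_\beta W_\beta^*e_\alpha=0$ if $\beta$ is not a prefix of $\alpha$. Therefore
$$(I-\Phi_{p,W}(I))e_\alpha=\big(b_\alpha^{(m-1)}/b_\alpha^{(m)}\big)e_\alpha .$$
For $|\alpha|\geq1$ we have $b^{(m)}_\alpha=\sum_\nu\binom{\nu+m-1}{\nu}a_\alpha^{(\nu)}$, where only the indices $\nu\geq|\alpha|/\deg p$ contribute. Replacing $m$ by $m-1$ multiplies the $\nu$th term by $(m-1)/(\nu+m-1)$. Hence $b_\alpha^{(m-1)}/b_\alpha^{(m)}\to0$ as $|\alpha|\to\infty$. Thus $I-\Phi_{p,W}(I)$ is compact, and so is its compression $I-\Phi_{p,B}(I)$.

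Let $V$ be the image of $B$ in a unital $*$-representation of the Calkin algebra of $\cN_\cP$ on a nonzero space. Since $p$ is a polynomial, $\Phi_{p,V}(I)=I$. Moreover, $\|q(zV)\|\leq\|q(zB)\|=\|q(B)\|$ for $|z|=1$. The tuple given by Theorem \ref{boundary} contradicts (iii).
\end{proof}

For the row ball itself, adjoining zeros to Pisier's operator already gives a counterexample. Theorem B also covers varieties for which no such substitution is possible.

\begin{example}
Let $n=3$ and $\cP:=\{X_\alpha^2:|\alpha|\geq1\}$. Then $\cN_\cP$ is spanned by the square-free words, of which there are infinitely many by Thue's theorem. The similarity property therefore fails. Yet the variety has no scalar point other than $0$, and by Levitzki's theorem every tuple of matrices in it is jointly nilpotent.
\end{example}

We close with a consequence in one variable. Pisier's theorem corresponds to the single sequence $(1,0,0,\ldots)$.

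\begin{corollary}
For every $\epsilon>0$ there is an operator $T$ such that $\|q(T)\|\leq(1+\epsilon)\sup_{|z|=1}|q(z)|$ for all polynomials $q$, while
$$\sum_{j\geq1}a_jT^jDT^{*j}\leq D$$
holds for no invertible positive $D$ and no sequence $a_j\geq0$ with $\sum a_j=1$.
\end{corollary}

\begin{proof}
Take $n=r=1$ and $V=1$ in the proof of Theorem \ref{boundary}, which does not use the assumption $a_1>0$. The summand constructed there depends on $f=\sum a_jX^j$ only through the integers $\nu_1<\cdots<\nu_{J+1}$. Let $T$ be the direct sum of these summands over all $L$ and all such finite sequences of integers. For every $(a_j)$ and every $L$, one of the summands satisfies \eqref{half}, and the conclusion follows as before.
\end{proof}

In particular, consider the Dirichlet kernel $\sum_{j\geq0}(z\bar w)^j/(j+1)$. It equals $(1-\sum_{j\geq1} a_j(z\bar w)^j)^{-1}$ for a sequence $(a_j)$ as above, and $(\sqrt{a_j}z^j)_j$ is a contractive row of multipliers. By Paulsen's theorem, the polynomial calculus of $T$ is not completely bounded for the multiplier norm of the Dirichlet space, although it is bounded for the smaller supremum norm.

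\begin{thebibliography}{99}

\bibitem{AM} {\sc J.~Agler and J.E.~McCarthy}, {\it Pick Interpolation and Hilbert Function Spaces}, Graduate Studies in Mathematics, Vol.~44, Amer. Math. Soc., 2002.

\bibitem{AHMR} {\sc A.~Aleman, M.~Hartz, J.E.~McCarthy, and S.~Richter}, Interpolating sequences in spaces with the complete Pick property, {\it Int. Math. Res. Not.} (2019), 3832--3854.

\bibitem{Cl} {\sc R.~Clou\^atre}, Similarity results for operators of class $C_0$, arXiv:1104.0207.

\bibitem{CT} {\sc R.~Clou\^atre and E.J.~Timko}, Row contractions annihilated by interpolating vanishing ideals, arXiv:1902.06826.

\bibitem{CM} {\sc B.~Collins and C.~Male}, The strong asymptotic freeness of Haar and deterministic matrices, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 47} (2014), 147--163.

\bibitem{DP} {\sc K.R.~Davidson and V.I.~Paulsen}, Polynomially bounded operators, {\it J. Reine Angew. Math.} {\bf 487} (1997), 153--170.

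\bibitem{G1} {\sc M.F.~Gamal'}, Examples of cyclic polynomially bounded operators that are not similar to contractions, arXiv:2412.14130.

\bibitem{G2} {\sc M.F.~Gamal'}, A sufficient condition for the similarity of a polynomially bounded operator to a contraction, arXiv:1803.10174.

\bibitem{HP} {\sc U.~Haagerup and G.~Pisier}, Bounded linear operators between $C^*$-algebras, {\it Duke Math. J.} {\bf 71} (1993), 889--925.

\bibitem{HT} {\sc U.~Haagerup and S.~Thorbj\o rnsen}, A new application of random matrices: ${\rm Ext}(C^*_{\rm red}(F_2))$ is not a group, {\it Ann. of Math.} {\bf 162} (2005), 711--775.

\bibitem{H} {\sc P.R.~Halmos}, Ten problems in Hilbert space, {\it Bull. Amer. Math. Soc.} {\bf 76} (1970), 887--933.

\bibitem{Ha} {\sc M.~Hartz}, Every complete Pick space satisfies the column-row property, {\it Acta Math.} {\bf 231} (2023), 345--386.

\bibitem{OA} {\sc OpenAI}, Kadison's similarity theorem through uniform derivation estimates, preprint, September 2026, github.com/openai/math.

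\bibitem{Pa} {\sc V.I.~Paulsen}, Completely bounded homomorphisms of operator algebras, {\it Proc. Amer. Math. Soc.} {\bf 92} (1984), 225--228.

\bibitem{Pa-book} {\sc V.I.~Paulsen}, {\it Completely Bounded Maps and Operator Algebras}, Cambridge University Press, 2002.

\bibitem{Pi} {\sc G.~Pisier}, A polynomially bounded operator on Hilbert space which is not similar to a contraction, {\it J. Amer. Math. Soc.} {\bf 10} (1997), 351--369.

\bibitem{Pi2} {\sc G.~Pisier}, Similarity problems and length, {\it Taiwanese J. Math.} {\bf 5} (2001), 1--17.

\bibitem{Po} {\sc G.~Popescu}, Joint similarity to operators in noncommutative varieties, {\it Proc. London Math. Soc.} {\bf 103} (2011), 331--370.

\bibitem{R} {\sc G.C.~Rota}, On models for linear operators, {\it Comm. Pure Appl. Math.} {\bf 13} (1960), 469--472.

\bibitem{SzN} {\sc B.~Sz.-Nagy}, On uniformly bounded linear transformations in Hilbert space, {\it Acta Sci. Math. (Szeged)} {\bf 11} (1947), 152--157.

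\bibitem{MT} {\sc S.~McCullough and T.T.~Trent}, Invariant subspaces and Nevanlinna--Pick kernels, {\it J. Funct. Anal.} {\bf 178} (2000), 226--249.

\bibitem{Tr} {\sc T.T.~Trent}, A corona theorem for multipliers on Dirichlet space, {\it Integral Equations Operator Theory} {\bf 49} (2004), 123--139.

\end{thebibliography}
\end{document}
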